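# Sharp asymptotics for sensing a discrete source with Hadamard rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghighatshoar, Abbe and Telatar showed that $o(N)$ deterministically chosen rows of the Sylvester–Hadamard matrix of order $N=2^n$ preserve almost all the entropy of an i.i.d. integer source. We determine the optimal number of rows, including the constant. For a source of entropy $h$ and finite variance, $(2+o(1))\,hN/\sqrt{n\ln n}$ rows are necessary and sufficient for exact recovery. We also show that the original selection rule uses $(\sqrt{8/\pi}+o(1))\,hN/\sqrt n$ rows, so it is suboptimal by a factor of order $\sqrt{\log\log N}$.

## 1. Results

Logarithms are to base 2, except $\ln$. Let $X$ be integer-valued, with finite variance $\sigma^2$ and entropy $h>0$. Let $N=2^n$, and let $\mathbf X=(X_i)_{i\in\{0,1\}^n}$ consist of independent copies of $X$. Put
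$$\mathsf H_n(a,i)=(-1)^{a\cdot i},\qquad y=\mathsf H_n\mathbf X,\qquad y_S=(y_a)_{a\in S}.$$
Up to row signs, $\mathsf H_n$ is the matrix $J_N$ of [1]. On binary words, $<$ is the lexicographic order, $\subseteq$ is the coordinatewise order, and $|a|$ is the Hamming weight.

Following [1], a row set $S$ is *$\epsilon$-REP* if $H(\mathbf X\mid y_S)<\epsilon N$. The rule of [1] keeps the rows $a$ with $H(y_a\mid y_{<a})>\epsilon$. Let $m_N(\epsilon)$ be their number.

### Previous results

- The main theorem of [1] is that $m_N(\epsilon)=o(N)$ for finitely supported $X$ and fixed $\epsilon$. The underlying entropy inequalities were developed further in [2].
- For mixed discrete–continuous sources, Haghighatshoar and Abbe [3] proved polarization of the Rényi information dimension. Yuan et al. [4] attained this dimension with vanishing block error. For discrete sources their theorem again gives $o(N)$ rows.
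- Each row has entropy at most $n/2+O(1)$, so recovery needs at least $(2-o(1))hN/n$ rows. For fair bits this is attained by unrestricted $0/1$ matrices, by the coin-weighing results of Lindström and of Cantor and Mills.
- Answering a question of Vershynin, Chen [5] studied the least degree $d$ such that a random Boolean function is determined by its Fourier coefficients of degree at most $d$. He showed that it lies within $(1+o(1))\sqrt{(n\ln n)/2}$ of $n/2$.

To my knowledge, neither the order of $m_N(\epsilon)$ nor the order of the smallest $\epsilon$-REP set had been determined. Finding a near-optimal truncation is part of Question 1 in [1, §III].

### New results

**Theorem 1 (optimal number of rows).** As $n\to\infty$:

**(a)** There is a deterministic row set $S$, defined in Section 6, with
$$|S|=(2+o(1))\,\frac{hN}{\sqrt{n\ln n}},$$
such that $\mathbf X$ can be recovered from $y_S$ with error probability at most $2N2^{-n^2}$. Moreover $H(\mathbf X\mid y_S)\to0$.

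**(b)** Fix $\delta>0$. For any row sets with $|S|\le(2-\delta)hN/\sqrt{n\ln n}$, every decoder fails with probability tending to 1.

**(c)** For fixed $0<\epsilon<h$, the smallest $\epsilon$-REP set has size $(2+o(1))(h-\epsilon)N/\sqrt{n\ln n}$.

**Theorem 2 (exact absorption rate).** For every fixed $\epsilon>0$,
$$m_N(\epsilon)=\Big(\sqrt{8/\pi}+o(1)\Big)\frac{hN}{\sqrt n}.$$
The same holds for thresholds with $2^{-N^{o(1)}}\le\epsilon_n=o(\sqrt n)$.

**Corollary 3.** Fix $0<\delta<1/2$, and let $f$ be a uniformly random Boolean function of $n$ variables. Consider the probability that $f$ is determined, among Boolean functions, by its Fourier coefficients of degree at most $d$.

- It tends to 0 if $d\le n/2-(\tfrac12+\delta)\sqrt{n\ln n}$.
- It tends to 1 if $d\ge n/2-(\tfrac12-\delta)\sqrt{n\ln n}$.

This locates the threshold inside the window of [5]. The upper bound in [5] also gives uniqueness among $[-1,1]$-valued functions, which we do not address. The decoder in Theorem 1(a) solves closest-vector problems, and we do not claim that it is efficient.

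Besides textbook facts, the proofs use one published theorem.

**Reverse Minkowski theorem** (Regev and Stephens-Davidowitz [6, Theorem 1.2]). *If every sublattice of a rank-$d$ lattice $\Lambda$ has determinant at least 1, then $\sum_{z\in\Lambda}e^{-\pi t^2\|z\|^2}\le3/2$ for $t=10(\ln d+2)$.*

Throughout, put
$$\kappa=\tfrac12\sqrt{n\ln n}.$$
Section 2 shows that a row carries essentially at most $\kappa$ bits. Section 3 shows that low-weight rows attain this rate, provided the source has large entropy, close to the logarithm of its prediction error. Sections 4 and 5 show that polarization produces such sources. Section 6 combines the two.

We often use the standard bound $H(Q)\le\frac12\log\big(2\pi e(\operatorname{Var}Q+\frac1{12})\big)$ for integer-valued $Q$. We call it the *variance bound*.

## 2. A lower bound for every row set

Put $U_b=\sum_{i\supseteq b}X_i$. Expanding $(-1)^{a\cdot i}=\prod_k(1-2a_ki_k)$ gives
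$$y_a=\sum_{b\subseteq a}(-2)^{|b|}U_b. \tag{1}$$
This is the factorization behind the known Smith normal form of $\mathsf H_n$.

Let $j=\lfloor n/2-\kappa\rfloor$. By (1), the whole vector $y\bmod 2^j$ is determined by the residues $U_b\bmod 2^{j-|b|}$ with $|b|<j$. So it takes at most $2^{B}$ values, where by Hoeffding's inequality
$$B=\sum_b(j-|b|)^+\le N\int_\kappa^\infty e^{-2u^2/n}\,du\le\frac{Nn}{4\kappa}e^{-2\kappa^2/n}=\frac{N}{2\sqrt{\ln n}}.$$

Each quotient $Q_a=\lfloor y_a/2^j\rfloor$ has standard deviation at most $\rho=\sigma2^{\kappa+1}+1$. By the variance bound, uniformly in $S$,
$$H(y_S)\le\frac{N}{2\sqrt{\ln n}}+|S|\,(\kappa+O(1)). \tag{2}$$
Since $H(\mathbf X\mid y_S)=hN-H(y_S)$, this proves the lower bound in Theorem 1(c).

For Theorem 1(b), let $m=|S|$. By Markov's inequality, with probability at least $1-1/n$ the vector $Q_S$ lies within distance $\rho\sqrt{nm}$ of its mean. By volume comparison, this ball contains at most $\big(\sqrt{2\pi e}\,(\rho\sqrt n+\frac12)\big)^m$ integer points. On this event, the decoder's output lies in a fixed set of size at most
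$$2^{B+m(\kappa+O(\log n))}\le 2^{(1-\delta/2+o(1))hN}.$$
By the asymptotic equipartition property, $\mathbf X$ lies in such a set with probability $o(1)$. This proves (b). ∎

## 3. The kernel lattice of the low-weight rows

In this section $M=2^\ell$ and
$$\nu_t=\binom\ell t,\qquad \nu_{\max}=\max_t\nu_t,\qquad \beta_r=\frac1M\sum_{t\le r}\nu_t,\qquad c=\lfloor\log(\ell+1)\rfloor.$$
Write $v_2$ for the 2-adic valuation. Legendre's formula gives $j-c\le v_2(j!)\le j$ for $0\le j\le\ell$.

For $0\le r\le\ell/2-1$, put $x=\ell/2-r$ and
$$\Lambda_r=\{z\in\mathbb Z^M:(\mathsf H_\ell z)_a=0\text{ whenever }|a|\le r\},$$
$$\alpha_r=\min\Big\{\Big(\beta_r-\frac{c\nu_r}M\Big)^+,\ \frac{\nu_r}{2\nu_{\max}}\Big\},\qquad \gamma_r=(x-1)\alpha_r-c.$$

When $x$ is of order $\sqrt{\ell\ln\ell}$, the standard binomial estimates are
$$\frac{\nu_r}M\sim\sqrt{\frac2{\pi\ell}}\,e^{-2x^2/\ell},\qquad \beta_r\sim\frac{\ell}{4x}\cdot\frac{\nu_r}M.$$
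In that range, therefore,
$$\beta_r=\ell^{o(1)}e^{-2x^2/\ell},\qquad\beta_{r-1}\sim\beta_r,\qquad\gamma_r=(1+o(1))\,x\beta_r-c. \tag{3}$$

**Proposition 4.** Every sublattice $\Gamma\subseteq\Lambda_r$ satisfies $\log\det\Gamma\ge\gamma_r\operatorname{rank}\Gamma$.

*Proof.* **Step 1: reduction to unions of weight levels.** We use the Stuhler–Grayson canonical filtration argument; see [6, §2]. The minimum of $(\det\Gamma)^{1/\operatorname{rank}\Gamma}$ over nonzero sublattices is attained, and minimizers are primitive. The standard inequality
$$\det(\Gamma+\Gamma')\det(\Gamma\cap\Gamma')\le\det\Gamma\,\det\Gamma'$$
shows that a sum of minimizers is a minimizer. So there is a unique largest minimizer, and it is invariant under all isometries of $\Lambda_r$.

These isometries include the translations and the coordinate permutations of the cube $\{0,1\}^\ell$. A translation-invariant space of functions is spanned by characters, that is, by rows of $\mathsf H_\ell$. Permutation invariance then forces the set of rows to be a union of weight levels.

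It therefore suffices to treat $\Gamma_T=\mathbb Z^M\cap\operatorname{rowspace}\Phi$, where $T\subseteq\{r+1,\dots,\ell\}$ and $\Phi$ consists of the rows $a$ with $|a|\in T$. Its rank is $m=\sum_{t\in T}\nu_t$.

**Step 2: bounding the determinant by a graph cut.** For distinct $t,t'\in\{0,\dots,\ell\}$, put
$$w(t,t')=v_2(t-t')\min(\nu_t,\nu_{t'}),\qquad \operatorname{cut}(T)=\sum_{t\in T,\ t'\notin T}w(t,t').$$
We claim that
$$\log\det\Gamma_T\ge\tfrac12\operatorname{cut}(T)-cm. \tag{4}$$

The dual of $\Gamma_T$ is the orthogonal projection of $\mathbb Z^M$ onto the row space. Since $\Phi\Phi^{\mathsf T}=MI$, this projection is isometric to $M^{-1/2}\Phi\mathbb Z^M$. Hence
$$\det\Gamma_T=M^{m/2}\big/[\mathbb Z^m:\Phi\mathbb Z^M].$$
The index is a power of 2, because $M\mathbb Z^m\subseteq\Phi\mathbb Z^M$. Its logarithm is therefore at most $v_2$ of the determinant of any $m$ independent vectors of $\Phi\mathbb Z^M$.

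Let $\mathcal R$ be the integer span of the characters $a\mapsto(-1)^{a\cdot i}$. It is the ring generated by $1,2a_1,\dots,2a_\ell$, and $\Phi\mathbb Z^M$ is its restriction to $\{a:|a|\in T\}$. We need two facts.

(i) *If $P\in\mathbb Z[u]$ has degree at most $\ell$, then $2^cP(|a|)\in\mathcal R$.*

Indeed, $P(u)$ is an integer combination of the falling factorials $j!\binom uj$. The function $\binom{|a|}j$ is the $j$th elementary symmetric polynomial in $a$, and $2^j$ divides $2^cj!$.

(ii) *Let $j\le t^*:=\min(t,\ell-t)$. Over $\mathbb F_2$, the polynomials of degree at most $j$, restricted to the level $|a|=t$, span a space of dimension at least $\nu_j$.*

This is known from work of Frankl and of Wilson on inclusion matrices; here is a proof. By complementation, assume $t\le\ell/2$. The cases $j=0$ and $j=t$ are clear. Otherwise consider $P+a_\ell Q$, where $P,Q$ do not involve $a_\ell$ and have degrees at most $j$ and $j-1$. Restrict first to $a_\ell=0$ and then to $a_\ell=1$. Induction gives dimension at least $\binom{\ell-1}j+\binom{\ell-1}{j-1}=\nu_j$.

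Put $d_j=\nu_j-\nu_{j-1}\ge0$ for $0\le j\le\ell/2$, with $\nu_{-1}=0$. By (ii), choosing monomials greedily by degree gives a basis $\mathcal B_t$ of the $\mathbb F_2$-valued functions on level $t$, with sum of degrees at most
$$D_t=\sum_{j\le t^*}jd_j.$$
The integer evaluation matrix of $\mathcal B_t$ on level $t$ has odd determinant.

Order $T$ so that $\nu_t$ is nonincreasing. Let $P_t(u)=\prod(u-t')$, over the elements $t'\in T$ preceding $t$. By (i), the $m$ functions
$$2^cP_t(|a|)\cdot2^{\deg g}g(a),\qquad t\in T,\ g\in\mathcal B_t,$$
belong to $\mathcal R$. Their evaluation matrix is block triangular. Taking valuations of the diagonal blocks gives
$$\log[\mathbb Z^m:\Phi\mathbb Z^M]\le cm+\sum_{t\in T}D_t+\sum_{\{t,t'\}\subseteq T}w(t,t'). \tag{5}$$

On the other hand, $\min(\nu_t,\nu_{t'})=\sum_{j\le t^*}d_j\mathbf 1\{j\le t'\le\ell-j\}$. Thus
$$\sum_{t'\ne t}w(t,t')=\sum_{j\le t^*}d_j\,v_2\big((t-j)!\,(\ell-j-t)!\big)\le\sum_{j\le t^*}d_j(\ell-2j)=\ell\nu_t-2D_t.$$
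Sum this over $t\in T$ and divide by 2:
$$\tfrac12\operatorname{cut}(T)+\sum_{\{t,t'\}\subseteq T}w(t,t')\le\frac{\ell m}2-\sum_{t\in T}D_t.$$
Together with (5), this proves (4).

**Step 3: $\operatorname{cut}(T)\ge2(x-1)\alpha_rm$.** The weight $w$ vanishes between levels of opposite parity. So both sides are additive over the even and odd parts of $T$, and we may assume that $T$ lies in one parity class. Then $m\le M/2$.

Let $I$ be the set of integers of that parity in $(r,\ell-r]$. It has at least $x-1$ elements, and $\nu_t\ge\nu_r$ for $t\in I$.

Suppose $t\in I\cap T$. A product of $k$ consecutive integers is divisible by $k!$, so
$$\sum_{t'\le r}w(t,t')=\sum_{j\le r}d_j\,v_2\Big(\prod_{t'=j}^r(t-t')\Big)\ge\sum_{j\le r}d_j(r-j+1-c)=M\beta_r-c\nu_r.$$
The left side is also nonnegative, so it is at least $M\alpha_r\ge2m\alpha_r$.

Suppose $t'\in I\setminus T$. Then $v_2(t-t')\ge1$ for all $t\in T$, so
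$$\sum_{t\in T}w(t,t')\ge\sum_{t\in T}\frac{\nu_t\nu_{t'}}{\nu_{\max}}\ge\frac{m\nu_r}{\nu_{\max}}\ge2m\alpha_r.$$

Different elements of $I$ use disjoint sets of cut edges. This proves Step 3, and with (4) the proposition. ∎

**Lemma 5 (decoding).** Let $\mathbf U\in\mathbb Z^M$ and $\boldsymbol\mu\in\mathbb R^M$ be random. Suppose the errors $E_i=U_i-\mu_i$ are i.i.d., with $\mathbb P(|E_i|>R)\le p$ for some $R>0$. Let $q\ge1$, and suppose
$$2^{\gamma_r}\ge51\sqrt q\,(\ell+2)R.$$
Then $\mathbf U$ can be recovered from $\boldsymbol\mu$ and $((\mathsf H_\ell\mathbf U)_a)_{|a|\le r}$ with error probability at most $Mp+2^{-q}$.

*Proof.* Let $\tilde E_i=E_i\mathbf 1\{|E_i|\le R\}$ and $\bar e=\mathbb E\tilde E_i$. The measurements determine the coset $\mathbf U+\Lambda_r$. Output a point of this coset nearest to $\boldsymbol\mu+\bar e\mathbf 1$.

We have $E=\tilde E$ except with probability $Mp$. In that case, an error requires $\langle\tilde E-\bar e\mathbf 1,z\rangle\le-\|z\|^2/2$ for some nonzero $z\in\Lambda_r$. For each $z$, Hoeffding's inequality bounds this probability by $e^{-\|z\|^2/(8R^2)}$.

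Put $t=10(\ell+2)$. Proposition 4 and the reverse Minkowski theorem, applied to $2^{-\gamma_r}\Lambda_r$, give
$$\sum_{z\in\Lambda_r\setminus0}\exp\big(-\pi t^24^{-\gamma_r}\|z\|^2\big)\le\tfrac12.$$
The hypothesis gives $1/(8R^2)\ge q\pi t^24^{-\gamma_r}$. So the union bound is at most the sum of the $q$th powers of these terms, which is at most $2^{-q}$. ∎

*Proof of Corollary 3.* In the first case there are at most $Nn^{-2(1/2+\delta)^2}=o(N/\kappa)$ coefficients, and Theorem 1(b) applies.

In the second case, take $\ell=n$ and $r=\lceil n/2-(\frac12-\delta)\sqrt{n\ln n}\rceil$. By (3), $\gamma_r$ exceeds a positive power of $n$. View $f$ as $0/1$-valued and apply Lemma 5 with $\mu_i=R=\frac12$, $p=0$ and $q=n$. The decoder fails with probability at most $2^{-n}$. In any class of two or more functions with equal coefficients, at least half are decoded wrongly. So non-uniqueness has probability at most $2^{1-n}$. ∎

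## 4. One polarization step

A *source* $W=(U\mid Y)$ is an integer variable $U$ of finite variance, with discrete side information $Y$. Given an independent copy $(U',Y')$, define, as in Arıkan's construction [7],
$$W^0=(U+U'\mid Y,Y'),\qquad W^1=(U'\mid U+U',Y,Y').$$
For a word $a$, let $W^a$ be the result of applying its letters from left to right.

By the usual induction on the last letter, $(U_a\mid U_{<a})$ from Section 2 is the source $X^a$, up to relabelling of the side information. Since (1) is triangular, $H(y_a\mid y_{<a})=H(U_a\mid U_{<a})$.

Put
$$H(W)=H(U\mid Y),\qquad V(W)=\mathbb E\operatorname{Var}(U\mid Y),\qquad L(W)=\tfrac12\log(16V(W)).$$
The chain rule gives
$$\Delta(W):=H(W^0)-H(W)=H(W)-H(W^1)\ge0.$$
Define the increasing function
$$\psi(L)=\begin{cases}L+7,&L\ge-5,\\ 2e^{(L+5)/2},&L\le-5,\end{cases}\qquad\psi(-\infty)=0.$$

**Lemma 6.** Write $L=L(W)$.

1. $L(W^0)=L+\frac12$ and $L(W^1)\le L-\frac12$.
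2. If $s\ge1$ and $a$ consists of $2s$ ones, then $L(W^a)\le2L-(4^s-4)\,4^{-H(W)-1}$. In particular, $L(W^{11})\le2L$.
3. $H(W)\le\psi(L)$.

*Proof.* Write $V=V(W)$ and $\mu(Y)=\mathbb E[U\mid Y]$.

*Part 1.* Clearly $V(W^0)=2V$. The estimate $\frac12\big(U+U'+\mu(Y')-\mu(Y)\big)$ of $U'$ has mean square error $V/2$.

*Part 2.* For $d\ge1$, consider the Bhattacharyya parameters
$$Z_d(W)=\sum_{u,y}\sqrt{p(u,y)\,p(u+d,y)}.$$
Direct substitution gives $Z_d(W^1)=Z_d(W)^2$. We need three bounds.

First, $d\le|u-\mu(y)|+|u+d-\mu(y)|$, so Cauchy–Schwarz gives $Z_d\le2\sqrt V/d$.

Second, telescope in steps of $d$ on both sides of a conditional mode. This shows that the total variation distance between $(U,Y)$ and $(U+d,Y)$ is at least $\mathbb E\max_up(u\mid Y)\ge2^{-H(W)}$. Since $Z_d^2+\mathrm{TV}^2\le1$,
$$Z_d^2\le1-4^{-H(W)}\le2^{-4^{-H(W)}}.$$

Third, $\operatorname{Var}(U\mid y)=\sum_{d\ge1}d^2\sum_up(u\mid y)\,p(u+d\mid y)$, and each product is at most $1/4$. Hence every source satisfies $V\le\frac12\sum_{d\ge1}d^2Z_d$.

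Apply the third bound to $W^a$, for which $Z_d(W^a)=Z_d^4\cdot Z_d^{4^s-4}$. The first two bounds then give
$$V(W^a)\le8\cdot\frac{\pi^2}6\,V^2\cdot2^{-(4^s-4)4^{-H(W)}/2}.$$
As $8\pi^2/6<16$, part 2 follows.

*Part 3.* For $L\ge-5$, use the variance bound and Jensen's inequality.

For $L\le-5$, note that $\sum(u-\mu)^{-2}\le\pi^2$ when the sum runs over all integers except one nearest to $\mu$. By Cauchy–Schwarz,
$$\sum_u\sqrt{p(u\mid y)}\le1+\pi\sqrt{\operatorname{Var}(U\mid y)}.$$
Shannon entropy is at most Rényi entropy of order $1/2$. So $H(W)\le2\log(1+\pi\sqrt V)\le3\cdot2^L\le\psi(L)$. ∎

We also need a conditional entropy power inequality with the sharp constant $1/2$. The unconditional inequality is due to Tao [8] for identically distributed summands and to Wang [9] in general. We include a proof of the conditional form. Like [9], it combines the large-atom bound of [2] with rearrangement, as in [10].

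**Lemma 7.** If $H(W)>0$, then $\Delta(W)\ge\frac12-3/H(W)$.

*Proof.* We show that mass functions $f,g$ on $\mathbb Z$ of finite variance satisfy
$$H(f*g)\ge H(f)+\|f\|_\infty H(g)-1, \tag{6}$$
$$H(f*g)\ge\tfrac12\big(H(f)+H(g)\big)+\tfrac12-2\|f\|_\infty. \tag{7}$$
These suffice. Put $\bar p=\mathbb E\max_up(u\mid Y)$ and average over $Y,Y'$. This gives $\Delta\ge\bar pH(W)-1$ and $\Delta\ge\frac12-2\bar p$. If $\Delta<\frac12$, the first inequality gives $\bar p\le3/(2H(W))$, and the second gives the lemma.

For (6), condition on whether the first summand equals a fixed mode. If $f'$ is its law off the mode, then
$$H(f*g)\ge\|f\|_\infty H(g)+(1-\|f\|_\infty)H(f'),$$
and the last term is at least $H(f)-1$.

For (7), let $A,B,C\subset\mathbb Z$ have finite sizes $a,b,k$. Let $\varphi(z)=\min\{a,b,\frac{a+b}2-|z|\}^+$, the convolution of the indicators of centred intervals of lengths $a$ and $b$. Choose $k'\in\{k,k+1\}$ with $k'\equiv a+b\pmod 2$. Then $j=\varphi(k'/2)$ is an integer.

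The pairs $(u,v)\in A\times B$ with $u=\min A$ or $v=\max B$ have distinct sums. Removing such a set of pairs $j$ times gives
$$\#\{(u,v)\in A\times B:u+v\in C\}\le jk'+(a-j)(b-j)=\int_{|z|\le k'/2}\varphi.$$

Let $f^\star$ be the symmetric decreasing density on $\mathbb R$ whose level sets $\{f^\star>u\}$ have length $\#\{f>u\}$. Its differential entropy is $H(f)$. Define $g^\star$ likewise, and let $Z$ have density $f^\star*g^\star$. Integrating the last display over the level sets of $f$ and $g$ gives
$$(f*g)(C)\le\mathbb P(2|Z|\le|C|+1).$$
So $f*g$ is majorized by the law of $\max(\lceil2|Z|\rceil,2)$. Write $h_d$ for differential entropy. Schur concavity, together with $h_d(2|Z|)=h_d(Z)$, gives
$$H(f*g)\ge H(\lceil2|Z|\rceil)-\mathbb P(|Z|\le1)\ge h_d(Z)-2\|f\|_\infty.$$
The Shannon–Stam inequality gives $h_d(Z)\ge\frac12(H(f)+H(g))+\frac12$. This proves (7). ∎

## 5. The polarization process

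Let $\omega_1,\omega_2,\dots$ be independent fair bits, and put
$$W_i=X^{\omega_1\cdots\omega_i},\qquad I_i=H(W_i),\qquad L_i=L(W_i).$$
Then $I_i$ is a martingale with mean $h$, and $m_N(\epsilon)=N\,\mathbb P(I_n>\epsilon)$.

We group the steps in pairs. Put
$$\Psi_t=\psi(L_{2t}),\qquad J_t=I_{2t}\le\Psi_t,\qquad\xi_t=1-\omega_{2t+1}-\omega_{2t+2}.$$
The variable $\xi_t$ has mean 0 and variance $1/2$. Write $\mathbb E_t$ for expectation given the first $2t$ bits. Lemma 6 gives
$$\Psi_t\ge3\ \Longrightarrow\ \Psi_{t+1}\le\Psi_t+\xi_t, \tag{8}$$
$$\Psi_t<3\ \Longrightarrow\ \Psi_{t+1}\le\sqrt e\,\Psi_t\quad\text{and}\quad\mathbb E_t\Psi_{t+1}\le0.97\,\Psi_t. \tag{9}$$
To check (9), note that $(\ln\psi)'\le\frac12$ everywhere. Also $\psi(2L)\le\psi(L-4)\le e^{-3/2}\psi(L)$ for $L<-4$. Finally, $(\sqrt e+2+e^{-3/2})/4<0.97$.

Thus $\Psi_t$ is a nonnegative supermartingale. Put $q_t=\mathbb E\min(\Psi_t,3)$.

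**Lemma 8.** There are absolute constants $C,c_0>0$ such that, for every initial source, $R>0$ and $T\ge2$,
$$\sum_t\mathbb E[\Psi_t;\Psi_t<3]\le34\Psi_0,\qquad\sum_t\mathbb P(3\le\Psi_t\le R)\le4(R+1)\Psi_0, \tag{10}$$
$$q_T\le C\Psi_0/\sqrt T, \tag{11}$$
$$\mathbb P(L_{2T}\ge-2^{T/20})\le C\Psi_0/\sqrt T+e^{-c_0T}. \tag{12}$$

*Proof.* The first bound in (10) follows by summing the expected losses in (9).

For the second, let $f(u)=u(2R+2-u)$ on $[0,R+1]$, extended as a constant beyond. This function is concave and nondecreasing, so $f(\Psi_t)$ is a nonnegative supermartingale. By (8), it loses at least $1/2$ in expectation whenever $3\le\Psi_t\le R$. Summing these losses gives the bound.

The sequence $q_t$ is nonincreasing, and $\mathbb P(\Psi_t>R)\le\Psi_0/R$. Hence
$$Tq_T\le\sum_{t<T}q_t\le\big(34+12(R+1)+3T/R\big)\Psi_0.$$
Taking $R=\sqrt T$ gives (11), even for $T=1$.

Now apply the maximal inequality to the supermartingale $\min(\Psi_t,3)$. Except with probability $q_{\lfloor T/2\rfloor}/2$, we have $L_{2t}<-5$ for all $t\ge\lfloor T/2\rfloor$. On this event, Lemma 6 gives $|L_{2t+2}|\ge g_t|L_{2t}|$, where $g_t=\frac45,1,2$ according as $\xi_t=1,0,-1$.

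The $g_t$ are i.i.d. with $\mathbb E\log g_t=\frac14\log\frac85>0.16$. By Hoeffding's inequality, their product over $\lfloor T/2\rfloor\le t<T$ exceeds $2^{T/20}$, except with probability $e^{-c_0T}$. This proves (12). ∎

The next proposition says that polarization makes the entropy agree, in mean, with the logarithm of the prediction error.

**Proposition 9.** $\mathbb E\Psi_T\to h$ as $T\to\infty$.

*Proof.* **Step 1.** We show that for fixed $K$,
$$\sum_{t<T}\mathbb P(\Psi_t\ge3,\ J_t\le K)=O_K(\log T). \tag{13}$$
Let $s(u)$ be the least integer with $4^{s(u)}\ge4+4^{K+2}u$. Choose $R$ so that $u-s(u)\ge u/2+3$ for all $u>R$.

Suppose $\Psi_t=u>R$ and $J_t\le K$, and put $s=s(u)$. Lemma 6(1) gives
$$\Psi_{t+s}\le u+\xi_t+\dots+\xi_{t+s-1},$$
and the right side has conditional mean $u$.

If the next $2s$ bits are all ones, Lemma 6(2) gives $L_{2t+2s}\le2(u-7)-4u<-5$. Then $\Psi_{t+s}\le2$, so the displayed inequality has slack at least $u/2$. This event has probability $4^{-s}=\Omega_K(1/u)$. Therefore $\mathbb E_t\Psi_{t+s}\le\Psi_t-c_K$ for a constant $c_K>0$.

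Since $\Psi_t\le\Psi_0+t$, we have $s\le s_T$ for all $t<T$, with a deterministic $s_T=O_K(\log T)$. The supermartingale property gives
$$c_K\sum_{t<T}\mathbb P(\Psi_t>R,\ J_t\le K)\le\sum_{t<T}\big(\mathbb E\Psi_t-\mathbb E\Psi_{t+s_T}\big)\le s_T\Psi_0.$$
The range $3\le\Psi_t\le R$ is covered by (10). This proves (13).

**Step 2.** Put $F_t=\Psi_t(\Psi_t-J_t)\ge0$. We show that $\mathbb EF_T=o(\sqrt T)$.

If $\Psi_t<3$, then $F_{t+1}\le e\Psi_t^2\le9\Psi_t$.

If $\Psi_t\ge3$, use (8) and the fact that $u\mapsto u(u-J_{t+1})$ is increasing for $u\ge J_{t+1}$. With $W=W_{2t}$,
$$\mathbb E_tF_{t+1}\le\mathbb E_t\big[(\Psi_t+\xi_t)(\Psi_t+\xi_t-J_{t+1})\big]=F_t+\tfrac12-\tfrac14\big(H(W^{00})-H(W^{11})\big).$$
So the expected increase is at most $1/2$.

Suppose in addition that $J_t>K>1$. Lemma 7 gives $H(W^{00})-H(W)\ge1-6/K$. It also gives $H(W)-H(W^{11})\ge1-6/(K-1)$, because either $\Delta(W)\ge1$ or $H(W^1)>K-1$. The expected increase is then at most $3/(K-1)$.

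By (11), $\sum_{t<T}\mathbb P(\Psi_t\ge3)=O(\sqrt T)$. Summing the three cases, using (10) and (13), gives
$$\mathbb EF_T\le\frac{O(\sqrt T)}{K-1}+O_K(\log T).$$
The first implied constant does not depend on $K$. Hence $\mathbb EF_T=o(\sqrt T)$.

**Step 3.** We have $(\Psi_T-J_T)^2\le F_T$. By Cauchy–Schwarz and (11),
$$0\le\mathbb E\Psi_T-h=\mathbb E(\Psi_T-J_T)\le q_T+\sqrt{\mathbb EF_T\cdot\mathbb P(\Psi_T\ge3)}\longrightarrow0.\qquad∎$$

### Proof of Theorem 2

Consider a symmetric walk $G$ with steps $\pm\frac12$, started at an integer $z\ge0$ and stopped at 0. The reflection principle and the local limit theorem give, for fixed $z$ and $\delta\ge0$,
$$\sqrt i\;\mathbb P\big(G>\delta\sqrt i\text{ after }i\text{ steps}\big)\longrightarrow\sqrt{8/\pi}\;z\,e^{-2\delta^2}. \tag{14}$$
Indeed, the probability is a sum of $2z$ point probabilities of the unstopped walk, each asymptotic to $\sqrt{2/(\pi i)}\,e^{-2\delta^2}$.

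Fix $j$. Start such a walk $G_i$ at time $2j$ from $z_j=\lceil(L_{2j}+5)^+\rceil$, using the steps $\frac12-\omega_i$. Let $\tau$ be the time at which it reaches 0.

The variable $z_j$ takes finitely many values, and $\Psi_j-\min(\Psi_j,3)\le z_j\le\Psi_j$. So $\mathbb Ez_j\to h$ as $j\to\infty$, by Proposition 9 and (11). Lemma 6(1) gives
$$\psi(L_i)\le G_i+2\quad(2j\le i\le\tau),\qquad\psi(L_\tau)\le\min(\Psi_j,2). \tag{15}$$
In particular, $\mathbb E\psi(L_\tau)\le q_j$.

*Upper bound.* By Lemma 6(3), $I_n>\epsilon_n$ implies $L_n\ge-A_n$, for some deterministic $A_n=2^{o(n)}$.

Fix $0<\eta<1$. On the event $\tau\le(1-\eta)n$, apply (12) to the process restarted from $W_\tau$, with $T=\lfloor(n-\tau)/2\rfloor$. We have $L_n\le L_{\tau+2T}+\frac12$, and $A_n+\frac12\le2^{T/20}$ for large $n$. Thus, with an absolute constant $C'$,
$$\mathbb P(I_n>\epsilon_n)\le\mathbb P(\tau>(1-\eta)n)+\frac{C'q_j}{\sqrt{\eta n}}+e^{-\Omega(\eta n)}.$$
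By (14) with $\delta=0$,
$$\limsup_n\sqrt n\,\mathbb P(I_n>\epsilon_n)\le\frac{\sqrt{8/\pi}\;\mathbb Ez_j}{\sqrt{1-\eta}}+\frac{C'q_j}{\sqrt\eta}.$$
Let $j\to\infty$ and then $\eta\to0$. The right side tends to $\sqrt{8/\pi}\,h$.

*Lower bound.* By (15) and optional stopping, as $n\to\infty$,
$$\mathbb E(I_n-G_n)^+\le\mathbb E[I_\tau;\tau\le n]+2\,\mathbb P(\tau>n)\le q_j+o(1).$$
Since $\mathbb EG_n=\mathbb Ez_j$ and $\mathbb EI_n=h$, we get $\mathbb E(G_n-I_n)^+\le e_j+o(1)$, where $e_j=q_j+\mathbb Ez_j-h\to0$. For $\delta>0$, Markov's inequality gives
$$\mathbb P(I_n>\delta\sqrt n)\ge\mathbb P(G_n>2\delta\sqrt n)-\frac{e_j+o(1)}{\delta\sqrt n}.$$
Apply (14) and let $j\to\infty$. Since $\epsilon_n=o(\sqrt n)$,
$$\liminf_n\sqrt n\,\mathbb P(I_n>\epsilon_n)\ge\sqrt{8/\pi}\;h\,e^{-8\delta^2}.$$
Letting $\delta\to0$ completes the proof. ∎

## 6. The optimal construction

### The row set

For large $n$, put
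$$k=2\lceil(\log n)^3\rceil,\qquad s=2\lceil100\log n\rceil,\qquad\ell=n-k-s,\qquad M=2^\ell.$$
Write a row index as $(u,v,a)$, where the three words have lengths $k$, $s$ and $\ell$.

Split $v$ into $s/2$ consecutive pairs. Call $v$ *good* if at least $2\log n$ of these pairs equal $11$. By Hoeffding's inequality, the fraction of words $v$ that are not good is at most $n^{-2}$.

Put $R_u=2^{2s+L(X^u)}$. For each $(u,v)$, the set $S$ contains the following rows $(u,v,a)$.

1. If $v$ is not good, it contains all of them.
2. If $v$ is good and $R_u<\frac12$, it contains none.
3. If $v$ is good and $R_u\ge\frac12$, it contains those with $|a|\le r(u)$. Here $r(u)$ is the least $r$ with $\gamma_r\ge\theta_u:=\log(n^3R_u)$.

### Counting the rows

In case 3 we have $3\log n-1\le\theta_u\le O((\log n)^3)$, by Lemma 6(1). Fix $\eta>0$ and take the least $r$ with
$$\beta_r\ge(1+\eta)(\theta_u+c)/\kappa.$$
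The right side is $n^{-1/2+o(1)}$, uniformly in $u$. So (3) gives $\ell/2-r\sim\kappa$ and $\beta_r\sim(1+\eta)(\theta_u+c)/\kappa$. It also gives $\gamma_r\ge\theta_u$ for large $n$.

Hence $r(u)$ exists. As $\eta$ is arbitrary, uniformly in $u$,
$$\beta_{r(u)}\le(1+o(1))\frac{\theta_u+c}{\kappa}\le(1+o(1))\frac{\psi(L(X^u))+O(\log n)}{\kappa}.$$

Case 3 requires $L(X^u)\ge-2s-1$. By (12), this holds for a fraction $O(k^{-1/2})$ of the words $u$. Averaging over $(u,v)$ and using Proposition 9,
$$\frac{|S|}N\le n^{-2}+\frac{1+o(1)}\kappa\Big(\mathbb E\Psi_{k/2}+\frac{O(\log n)}{\sqrt k}\Big)=\frac{h+o(1)}\kappa. \tag{16}$$

### From variance to tail bounds

Call a source $W=(U\mid Y)$ *$(R,p)$-predictable* if $\mathbb P(|U-\mu(Y)|>R)\le p$ for some function $\mu$. In that case $W^0$ is $(2R,2p)$-predictable and $W^1$ is $(R,p)$-predictable.

Moreover, $W^{11}$ is $(R,3p^2)$-predictable. To see this, write it using four independent copies of $W$:
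$$W^{11}=(U_4\mid U_1+U_2,\ U_3+U_4,\ U_2+U_4,\ Y_1,\dots,Y_4).$$
The three estimates
$$\mu(Y_4),\qquad U_3+U_4-\mu(Y_3),\qquad U_2+U_4-\mu(Y_2)$$
of $U_4$ have independent errors. Their median is within $R$ of $U_4$ unless two of the errors exceed $R$ in absolute value.

By Chebyshev's inequality, $X^u$ is $(2^{s+L(X^u)},p_0)$-predictable with $p_0=4^{-s}/16$. Apply the letters of $v$ two at a time. After $i$ letters, the source is $(2^{s+i+L(X^u)},p_i)$-predictable, where $p_{i+2}=3p_i^2$ for a pair $11$ and $p_{i+2}=4p_i$ otherwise.

The quantity $3\cdot2^{s-i}p_i$ starts below $\frac12$. A pair $11$ replaces it by at most its square, and any other pair leaves it unchanged. Therefore
$$v\text{ good}\ \Longrightarrow\ X^{uv}\text{ is }(R_u,2^{-n^2})\text{-predictable}. \tag{17}$$

### Decoding

Write a position as $(i',i'')$, with lengths $k+s$ and $\ell$. For $b\in\{0,1\}^{k+s}$, define $\mathbf U_b\in\mathbb Z^M$ by
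$$\mathbf U_b(i'')=\sum_{i'\supseteq b}X_{(i',i'')}.$$
These vectors determine $\mathbf X$. Applying (1) to the first $k+s$ coordinates gives
$$y_{(b,a)}=\sum_{b'\subseteq b}(-2)^{|b'|}(\mathsf H_\ell\mathbf U_{b'})_a. \tag{18}$$

We decode the vectors $\mathbf U_b$ in lexicographic order, as in multistage decoding of concatenated codes. Let $b=uv$, and suppose the true earlier vectors are supplied. The $M$ pairs
$$\big(\mathbf U_b(i'')\ \big|\ (\mathbf U_{b'}(i''))_{b'<b}\big)$$
are independent copies of $X^{uv}$. By (18), each selected row $(b,a)$ reveals $(\mathsf H_\ell\mathbf U_b)_a$.

- In case 1, invert $\mathsf H_\ell$.
- In case 2, round the estimates from (17) to the nearest integers. This fails with probability at most $M2^{-n^2}$.
- In case 3, apply Lemma 5 with $R=R_u$, $p=2^{-n^2}$ and $q=n^2$. Its hypothesis holds because $2^{\gamma_{r(u)}}\ge n^3R_u\ge51n(\ell+2)R_u$. This fails with probability at most $(M+1)2^{-n^2}$.

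A union bound over the first stage that fails gives total error probability
$$p_e\le2^{k+s}(M+1)2^{-n^2}\le2N2^{-n^2}.$$

Conditioned on an error, each $X_i$ has variance at most $\sigma^2/p_e$. Writing $h_2$ for binary entropy, the variance bound gives
$$H(\mathbf X\mid y_S)\le h_2(p_e)+\frac{p_eN}2\log\Big(2\pi e\Big(\frac{\sigma^2}{p_e}+\frac1{12}\Big)\Big)\longrightarrow0.$$
Now (2) shows that the bound (16) is asymptotically an equality. This proves Theorem 1(a).

It remains to prove the upper bound in Theorem 1(c). Fix $0<\eta<\epsilon$, and delete from $S$ any subset $S'$ of $\lfloor(\epsilon-\eta)N/\kappa\rfloor$ rows. By (2),
$$H(\mathbf X\mid y_{S\setminus S'})\le H(\mathbf X\mid y_S)+H(y_{S'})\le(\epsilon-\eta+o(1))N.$$
So $S\setminus S'$ is $\epsilon$-REP for large $n$, and it has $(h-\epsilon+\eta+o(1))N/\kappa$ rows. Letting $\eta\to0$ completes the proof of Theorem 1. ∎
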